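\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\T{\mathbb{T}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\V{\mathcal{V}}\def\W{\mathsf{W}}\def\B{\mathsf{B}}\def\bb{\mathfrak{b}}
\def\la{\langle}\def\ra{\rangle}
\def\pf{\noindent\textbf{Proof:} }\def\qed{\hfill$\Box$\medskip}
\begin{document}
\allowdisplaybreaks
\title{The largest hole in a supercritical superprocess:\\ a freezing theorem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical super-Brownian motion on the two-dimensional torus whose
branching mechanism has a Gaussian part and a jump part. Let $R_t$ be the radius of the
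largest disc that $X_t$ does not charge. We find the limit law of $R_t$ in the small
branching rate regime. After an explicit normalization by the total mass, $R_t$ converges
to a Fr\'echet law whose scale is a power of the critical multiplicative chaos of the
Gaussian field in the spatial central limit theorem. In contrast with that theorem, the
result is not universal. The Fr\'echet index and the polynomial factor in the normalization
vary continuously with the share of the branching variance that is due to jumps.
\end{abstract}

\noindent{\bf AMS Subject Classifications (2020)}: Primary 60J68; Secondary 60F05, 60G70, 60G57

\medskip
\noindent{\bf Keywords and Phrases}: Supercritical superprocess, covering radius,
critical Gaussian multiplicative chaos, freezing, excursion measures.

\section{Introduction}

The fluctuation theory of supercritical branching systems goes back to Kesten and Stigum
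\cite{KS} and Athreya \cite{At}. Janson \cite{J} gave its functional form for finitely many
types. Spatial versions were proved by Adamczak and Mi{\l}o\'s \cite{AM}, among others. For
superprocesses with a second moment, Ren, Song and Zhang obtained central limit theorems in
\cite{RSZ1} and functional central limit theorems in \cite{RSZ2}. Later work treats infinite
variance \cite{RSSZ}, non-local branching \cite{DH} and occupation times \cite{Y}.

All these results test the population against a fixed function. They do not say down to
which scale the population fills its habitat. The basic measure of this is the radius $R_t$
of the largest empty ball. Dimension two is critical for this question. There the support
of super-Brownian motion has full dimension but no area, and the Gaussian limit field of
\cite{RSZ1,RSZ2} is logarithmically correlated.

Empty balls with a \emph{fixed} centre were studied for critical super-Brownian motion by
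Xiong and Zhang \cite{XZ}, following R\'ev\'esz. When the centre is free, the closest
relative of the problem is the two-dimensional cover time. Its leading order is due to
Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}, and its second order to Belius and Kistler
\cite{BK}. Limit laws were recently obtained by Louidor and Saglietti \cite{LS}, Zhou
\cite{Zh}, and Dembo, Rosen and Zeitouni \cite{DRZ}.

Our purpose is to find the limit law of $R_t$ for superprocesses whose branching mechanism
has jumps. The answer is governed by the extremes of the central limit field, and it shows
\emph{freezing}, which is absent for cover times. Freezing was discovered for polymers on
trees by Derrida and Spohn \cite{DS} and proved for Gaussian fields in \cite{MRV,BL}. Here
it arises from a change of variance between scales, as in the two-speed models of
\cite{FZ,BH}, and the branching mechanism itself produces this change.

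We use the barrier method in the tradition of \cite{Ai,BDZ}, and we count clumps by the
reciprocal of their size as in \cite{Al}. From the theory of log-correlated fields we quote
only the non-triviality of critical chaos \cite{DRSV}.

The rest of this section describes the model and states the theorem. Section 2 collects
preliminary estimates, and Section 3 contains the proof.

\subsection{Spatial process}

The motion is standard Brownian motion on $\T=\R^2/\Z^2$. We write $p_t$ and $P_t$ for the
heat kernel and semigroup of $\frac12\Delta$, on a torus or on $\R^2$ according to context.
On $\T$ the spectral gap is $2\pi^2$. The open disc with centre $x$ and radius $r$ is $B(x,r)$.

\subsection{Superprocesses}

Let $X=\{X_t,\P_\mu\}$ be the superprocess with this motion and with branching mechanism
\begin{equation}\label{psi}
\psi(\lambda)=-\alpha\lambda+\psi_0(\lambda),\qquad
\psi_0(\lambda)=b\lambda^2+\int_{(0,\infty)}(e^{-\lambda\xi}-1+\lambda\xi)\,n(d\xi);
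\end{equation}
see \cite{Li}. We assume that
\begin{equation}\label{ass}
b>0,\qquad n\ne0,\qquad \int\xi^p\,n(d\xi)<\infty\quad\mbox{for all }p\ge1 .
\end{equation}
Put
$$\sigma^2:=2b+\int\xi^2\,n(d\xi),\qquad \gamma:=\frac{\sigma}{\sqrt{2b}}>1 .$$
We write $\la f,\mu\ra=\int f\,d\mu$ and $\|\mu\|=\la1,\mu\ra$. For $\alpha>0$ the martingale
$e^{-\alpha t}\|X_t\|$ has a non-degenerate limit $W_\infty$. The small branching rate
regime is $0<\alpha<4\pi^2$. In the notation of \cite{RSZ2}, it is the regime in which every
smooth function of mean zero belongs to $\mathcal C_s$.

\subsection{Main result}

Define
$$R_t:=\sup\{r:\ X_t(B(x,r))=0\mbox{ for some }x\in\T\},\qquad S_t:=\sqrt{\pi\|X_t\|/b},$$
and the fluctuation field
$$\Gamma^{(t)}:=\Big(\frac{2\pi}{\sigma^2\|X_t\|}\Big)^{1/2}\big(\|X_t\|\,dx-X_t\big).$$
Let $\W$ be a white noise on $(0,\infty)\times\T$. For $\alpha<4\pi^2$ put
$$\Gamma_a(x):=\sqrt{2\pi}\int_{e^{-2a}}^\infty\int_\T e^{\alpha s/2}\big(p_s(x-y)-1\big)\W(ds,dy).$$
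As $a\to\infty$, $\Gamma_a$ converges to the Gaussian field $\Gamma$ with zero spatial mean
and covariance $2\pi(-\Delta-\alpha)^{-1}$. The total mass of its critical chaos is
$$\mathcal D:=\lim_{a\to\infty}\int_\T(2a-\Gamma_a(x))^+e^{2\Gamma_a(x)-2a}\,dx .$$
By Lemma \ref{chaos} below, the limit exists in probability and lies in $(0,\infty)$.
Finally put
\begin{equation}\label{ell}
\ell(S):=S+\vartheta\log S+\frac{3\gamma}{8}\log\log S,\qquad
\vartheta:=\frac34+\frac12\log\frac43-\frac\gamma2 .
\end{equation}

\begin{thrm}\label{main}
Assume \eqref{ass} and $0<\alpha<4\pi^2$. There is a constant $C_\psi\in(0,\infty)$ such
that, for every nonzero finite measure $\mu$, under $\P_\mu(\,\cdot\mid W_\infty>0)$,
$$\Big(\Gamma^{(t)},\ e^{\ell(S_t)}R_t\Big)\stackrel{d}{\longrightarrow}
\Big(\Gamma,\ (C_\psi\mathcal D/\mathbf e)^{\gamma/4}\Big),\qquad t\to\infty .$$
Here $\mathbf e$ is a standard exponential variable independent of $\W$, and the first
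coordinate is tested against any finite family of smooth functions. In particular, for $u>0$,
$$\P_\mu\Big(S_t^{\vartheta}(\log S_t)^{3\gamma/8}e^{S_t}R_t\le u\ \Big|\ W_\infty>0\Big)
\longrightarrow \E\exp\big(-C_\psi\mathcal D\,u^{-4/\gamma}\big).$$
\end{thrm}

\begin{remark}{\rm
The Gaussian limit in the central limit theorem depends on $\psi_0$ only through
$\sigma^2$. The leading order of $\log R_t$, as a function of the mass, involves only $b$.
The exponent $\vartheta$ and the index $4/\gamma$ involve both, for the following reason.
When time $s$ remains, a unit of mass near $x$ changes the logarithm of the probability of
a hole at $x$ by about $1/(sS_t)$. For $s\gg1/S_t$ the jumps therefore act as additional
Gaussian noise. For $s\ll 1/S_t$ they are too rare to affect a given hole. So the variance
is $\gamma^2$ times larger on the first $\frac12\log S_t$ logarithmic scales, out of about
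$S_t$ in all, and these few scales determine the form of the limit.}
\end{remark}

\begin{remark}{\rm
Proposition \ref{fixed} also gives a limit law at a fixed time for a large, nearly uniform
initial mass, for every $\alpha\in\R$. We do not treat the long-time limit for
$\alpha\ge4\pi^2$, nor spatially dependent mechanisms.}
\end{remark}

\section{Preliminaries}

Multiplying $X$ by a constant does not change $R_t$, $S_t$, $\gamma$ or $\Gamma^{(t)}$. So we
assume from now on that $b=2\pi$. Then $\sigma^2=4\pi\gamma^2$ and $\|X_t\|=2S_t^2$. We fix
$$\beta:=1/\gamma,\qquad \eta:=10^{-3},\qquad c_0:=\log(4/3).$$
We index processes by the time that remains until the observation. Thus $X^s$ is the state
when time $s$ remains, and $X^0$ is the observed state.

Constants $c,C$ may change from line to line. Given a large parameter $k$, the symbol
$O_*(x)$ means $O(x\log^Ck)$. A quantity is \emph{negligible} if it is $O(k^{-p})$ for every
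$p$. An event holds \emph{w.o.p.}\ if its complement has negligible probability, and
\emph{w.h.p.}\ if its probability tends to one.

For $u,w>0$, Brownian motion killed at $0$ has transition density
\begin{equation}\label{killed}
\mathfrak p_T(u,w)=u\rho_T(w)\,e^{-u^2/2T}\,\frac{\sinh(uw/T)}{uw/T},\qquad
\rho_T(w):=\frac{2w^+}{\sqrt{2\pi}\,T^{3/2}}e^{-w^2/2T}.
\end{equation}
We set $\mathfrak p_T=0$ for other $u,w$. Note that $\int w\rho_T(w)dw=1$ and
$\int\rho_T=\sqrt{2/(\pi T)}$.

\subsection{Excursion measures and concentration}

By the \emph{quadratic process} we mean super-Brownian motion with mechanism
$2\pi\lambda^2$. On $\R^2$ its law is preserved when lengths are multiplied by $c$ and time
and mass by $c^2$. Given $X^s=\nu$, the measure $X^0$ is the sum of a Poisson family of
clusters with intensity $\int\nu(dy)\N_y^s$, where $\N^s_y$ has total mass $1/(2\pi s)$.
Moreover,
\begin{equation}\label{clus}
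\N^s_y\big(\mbox{the cluster charges }B(y,R)^c\big)\le Cs^{-1}e^{-R^2/3s},\qquad
\|\N_y^s-\N^s_{y'}\|_{TV}\le C|y-y'|s^{-3/2}.
\end{equation}
The first bound follows from \cite[Theorem 3.3]{DIP} and scaling. For the second, recall
from the snake construction \cite{LG} that the whole cluster descends from one Brownian
path run for a time $Us$, with $U$ uniform on $(0,1)$. The normalized laws are therefore
within $C|y-y'|\,\E(Us)^{-1/2}$ in total variation.

\begin{lemma}\label{conc}
Let $X$ start at remaining time $\tau'$. Suppose that its mechanism is
$c(s,y)\lambda+2\pi\lambda^2$ with $c$ bounded, plus, for $s$ in a set $\mathcal J$, the
jump term of \eqref{psi} restricted to $\xi\le\bar\xi$. Let $f\ge0$ be bounded and
integrable, let $\tau<\tau'$, and put $f_s(y):=\E[\la f,X^\tau\ra\mid X^s=\delta_y]$ and
$$\mathfrak m:=\E\la f,X^\tau\ra,\qquad \mathfrak g:=\int_\tau^{\tau'}\|f_s\|_\infty ds,
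\qquad \mathfrak j:=\bar\xi\sup_{s\in\mathcal J}\|f_s\|_\infty .$$
Then $\log\E e^{q(\la f,X^\tau\ra-\mathfrak m)}\le Cq^2\mathfrak{gm}$ for
$|q|\le c/(\mathfrak g+\mathfrak j)$. Consequently,
$$\P\big(|\la f,X^\tau\ra-\mathfrak m|\ge u\big)\le
2\exp\Big(-c\min\Big\{\frac{u^2}{\mathfrak{gm}},\frac u{\mathfrak g+\mathfrak j}\Big\}\Big).$$
\end{lemma}
\pf Write the log-Laplace equation in mild form with respect to the mean propagator. Its
nonlinear term is at most $C|w|^2$ in modulus, provided $\bar\xi|w|\le1$ on $\mathcal J$.
For complex $q$ in the stated range, Picard iteration gives a solution $w_s$ which is
analytic in $q$ and satisfies $|w_s|\le2|q|f_s$. Hence
$|w_s-qf_s|\le C|q|^2\mathfrak gf_s$. The Laplace formula extends to these $q$ by
analyticity. The tail bound is Chernoff's inequality. \qed

\subsection{The probability of a hole}

For the quadratic process on $\R^2$ we have
$\P(X^0(B(0,1))=0\mid X^s=\nu)=e^{-\la v_s,\nu\ra}$, where $v_s(y)$ is the $\N^s_y$-measure
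of the clusters that charge $B(0,1)$. This function solves
$\partial_sv=\frac12\Delta v-2\pi v^2$, and $v_s\le1/(2\pi s)$. Put
$$m(j):=\int v_{e^{2j}}(y)\,dy .$$
The leading order $m(j)\sim1/j$ is classical for this equation \cite{GV}. We need two more terms.

\begin{lemma}\label{pde}
For $s=e^{2j}$ and large $j$,
$$v_s\le Cp_{2s},\quad \|v_s\|_\infty\le \frac{m(j)}{s},\quad
\|\nabla v_s\|_\infty\le Cs^{-3/2},\quad \|v_s-m(j)p_s\|_1=O_*(j^{-2}).$$
There is a constant $\kappa$ such that
\begin{equation}\label{m}
1/m(j)=j-c_0\log j+\kappa+o(1).
\end{equation}
\end{lemma}
\pf Write $m_s=\int v_s$. By \eqref{clus}, $v_1\le Cp_2$, so $v_s\le P_{s-1}v_1\le Cp_{2s}$.
The gradient bound follows from Duhamel's formula on $[s/2,s]$. Since
$m_s'=-2\pi\int v_s^2\ge-m_s/s$, we have $\|v_s\|_\infty\le m_{s/2}/(\pi s)\le m_s/s$. Hence
$1/m(j)$ is Lipschitz in $j$, and $m_t\le m_s(1+C\log(s/t))$ for $2\le t\le s$. Also
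$m_s\to0$. Otherwise the Gaussian bound and the Cauchy--Schwarz inequality would give
$\int v_s^2\ge c/s$, which is not integrable.

Put $w_s=v_s-m_sp_s$. For $2\le s_0\le s$,
\begin{equation}\label{duh}
w_s=P_{s-s_0}w_{s_0}-2\pi\int_{s_0}^s\!\!\int v_t^2(y)\big(p_{s-t}(\cdot-y)-p_s\big)\,dy\,dt .
\end{equation}
We have $\|p_{s-t}(\cdot-y)-p_s\|_1\le C(|y|+\sqrt t)/\sqrt s$ and
$\int|y|v_t\le C\sqrt t\,m_t\log(2+1/m_t)$. Taking $s_0=2$, and then $s_0=s/2$, we get
$$\|w_s\|_1+s\|w_s\|_\infty\le Cm_s^2\log(2+1/m_s).$$
Since $\int p_s^2=1/(4\pi s)$,
\begin{equation}\label{ode}
\frac{d}{dj}\frac1m=\frac{4\pi s}{m^2}\int v_s^2
=1+\frac{8\pi s}m\int p_sw_s+\frac{4\pi s}{m^2}\int w_s^2 .
\end{equation}
This gives $1/m=j+O(\log^2j)$ and the stated $L^1$ bound.

Now pair \eqref{duh}, for $s_0=2$, with $p_s$. The first term and the range $t\le sj^{-8}$
contribute $O(j^{-4}/s)$. In the remaining range we replace $v_t^2$ by
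$m_s^2p_t^2=m_s^2p_{t/2}/(4\pi t)$, with $L^1$ error $O_*(j^{-3}/t)$. Thus
$$\int p_sw_s=-\frac{m_s^2}2\int_0^s\big(p_{2s-t/2}(0)-p_{2s}(0)\big)\frac{dt}t+O_*\Big(\frac1{j^3s}\Big)
=-\frac{c_0m_s^2}{8\pi s}+O_*\Big(\frac1{j^3s}\Big).$$
So \eqref{ode} equals $1-c_0/j+O_*(j^{-2})$, and \eqref{m} follows. \qed

\begin{lemma}\label{lin}
For large $k$, the equation $\partial_sh=\frac12\Delta h-4\pi vh$ has a positive solution on
$s\ge e^{2k}$ such that, uniformly in $j\ge k$ and with $s=e^{2j}$,
$$\|j^2h_s-p_s\|_1=O_*(1/j),\quad \|j^2h_s\|_\infty\le C/s,\quad h_s\le2k^{-2}p_s,\quad
\|\nabla h_s\|_\infty\le Ck^{-2}s^{-3/2}.$$
\end{lemma}
\pf Start from $h_s=p_s$ at $s=e^{2k}$, and put $I=\int h_s$. The killing rate is at most
$C/(js)$. So $h_s\le p_s$, $I\ge(k/j)^C$, and
$$h_s=(1+O_*(1/j))P_{s-s'}h_{s'}\quad\mbox{pointwise, where }s'=\max\{e^{2k},sj^{-4}\}.$$
If $s'=e^{2k}$, then $P_{s-s'}h_{s'}=p_s$. Otherwise $h_{s'}$ has mass at most $e^{-j^2/2}$
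outside $B(0,\sqrt s/j)$. In both cases $\|h_s-Ip_s\|_1=O_*(I/j)$ and
$\|h_s\|_\infty\le CI/s$. By Lemma \ref{pde},
$$-\frac{d}{dj}\log I=\frac{8\pi s}I\int v_sh_s=\frac2j+O_*(j^{-2}).$$
So $j^2I$ converges, with relative error $O_*(1/j)$. Divide $h$ by the limit. The gradient
bound follows from Duhamel's formula. \qed

\subsection{Critical chaos}

On $\R^2$, or on a square torus of side at least one, fix $\alpha'\in\R$ and put
$$\Phi_a(x):=\sqrt{2\pi}\int_{e^{-2a}}^1\int e^{\alpha's/2}p_s(x-y)\W(ds,dy),$$
$$A_a(dx):=e^{2\Phi_a(x)-2a}dx,\qquad D_a(dx):=(2a-\Phi_a(x))^+A_a(dx).$$
We write $\Phi=\lim_a\Phi_a$. The Borell--TIS inequality and a union bound show that, on a
torus of side at most $e^{a/10}$, w.h.p.
\begin{equation}\label{sup}
\|\Phi_a\|_\infty\le3a,\qquad \|\nabla\Phi_a\|_\infty\le ae^a .
\end{equation}

\begin{lemma}\label{chaos}
There is a random measure $D_\Phi$, almost surely of full support, with the following
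property. Let $0<q<1$, let $G$ be a closed square of side at most one, and let
$f:G\to[0,1]$ be continuous. Then, uniformly in $G$, $f$ and the size of the torus,
$$\E A_a(G)^q+\E\Big|\int_Gf\,dD_a-\int_Gf\,dD_\Phi\Big|^q\le C_qa^{-q/4},\qquad a\ge1 .$$
\end{lemma}
\pf The variance of $\Phi_a$ is $a+c+O(e^{-a})$ with $c$ bounded. Using it in place of $a$
changes $A_a$ and $D_a$ by a convergent factor and by a term $O(A_a)$. We therefore write
the proof for variance $a$.

Let $a\le a'\le2a$, $\bb=\log^2a$ and $\B_j(x)=2j-\Phi_j(x)$. Under the law tilted by the
density of $A_{a'}$ at $x$, the process $\B(x)$ is a standard Brownian motion. Choose a grid
in $[0,a']$ with $O(a)$ steps of length at most one which contains $a/2$, $a$ and $a'$. On a
square of side $e^{-j}$ we have $\E\sup e^{2\Phi_j}\le Ce^{2j}$. So the event $\mathcal G$
that $\B_j>-\bb$ on $G$ at all grid times has $\P(\mathcal G^c)\le Cae^{-2\bb}$. Since
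$\E A_j(G)+\E D_j(G)\le C\sqrt a$ for $j\le a'$, H\"older's inequality shows that
$\mathcal G^c$ contributes negligibly to $q$-th moments.

The measures $\hat D_j=(\B_j+2\bb)1\{\min_{[0,j]}\B>-2\bb\}A_j$ form a martingale. The
reflection principle gives, for $j\in\{a,a'\}$,
$$\E\big[A_j(G)+|D_j-\hat D_j|(G);\,\mathcal G\big]\le C\bb^2/\sqrt a .$$
Define $D'$ as $\hat D_{a'}$, but with the barrier imposed on $[0,a]$ only, and with the
extra condition that $\B_j\ge\bb$ at the grid times in $[a/2,a']$. A three-dimensional
Bessel process visits $[0,3\bb]$ after time $a/2$ with probability $O(\bb/\sqrt a)$.
Therefore $\E|\hat D_{a'}-D'|(G)\le C\bb^2/\sqrt a$.

We claim that the conditional variance of $\int_Gf\,dD'$ given $(\Phi_j)_{j\le a}$ has
negligible mean. If $|x-x'|\ge e^{-a/2}$, the grid increments at $x$ and $x'$ after time $a$
have correlations at most $\exp(-ce^a)$. Their joint law is then within $\exp(-ce^a)$ of
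the product law in total variation, and the relevant moments are $e^{O(a)}$. For closer
pairs, let $j$ be the last grid time with $e^{-j}\ge|x-x'|$. Bounding
$1\{\B_j(x)\ge\bb\}$ by $e^{2\B_j(x)-2\bb}$, we find that the two-point density of $D'$ has
mean at most $a^Ce^{2j-2\bb}$. These pairs have measure $O(e^{-2j})$, and the claim follows.

Altogether, $\E|\int_Gf\,d(D_{a'}-D_a)|^q\le C(\bb^2/\sqrt a)^q$. Summing over dyadic $a$
gives the limit and the rate. By stationarity the limit does not charge fixed lines.

It remains to prove positivity. By \cite[Section 6.1]{DRSV}, the derivative martingale of
the Dirichlet free field in a bounded domain, with the heat kernel cut-off, converges to a
non-trivial positive measure. Build that field on a small square from the same noise. Its
difference from $\Phi_a$ converges locally uniformly, since the difference of the kernels
is square integrable with values in $H^{3/2}_{\rm loc}$. So $D_\Phi$ is non-trivial.
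Stationarity and Kolmogorov's zero-one law give full support. \qed

\section{Proof of the main result}

Subsection 3.1 treats the small scales, where only the quadratic part of $\psi$ acts.
Subsection 3.2 proves freezing for a field driven by L\'evy noise. Subsection 3.3 couples the
superprocess with this field, and Subsection 3.4 completes the proof.

\subsection{Clumps of holes of the quadratic process}

Fix an integer $M\ge1$, on which constants may depend. For the quadratic process on $\R^2$ put
$$\V:=\{x\in M^{-1}\Z^2:\ X^0(B(x,1))=0\}.$$
Let $\Q$ denote conditioning on $0\in\V$. This deletes the clusters that charge $B(0,1)$.
Subtracting $v$ from the log-Laplace equation shows that, under $\Q$, $X$ is a superprocess
with mechanism $4\pi v_s\lambda+2\pi\lambda^2$. We write $\Q_{j,\nu}$ when $X^{e^{2j}}=\nu$,
and $\Q_{j,z}$ when $\nu=zj^2dy$. For $p\in\{1,3\}$ put
$$F^p_j:=\frac1{\#(\V\cap B(0,j^pe^j))},\qquad \Theta_j^p(z):=\Q_{j,z}F_j^p .$$
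These functionals increase with $X^0$, so $\Theta^p_j$ is increasing.

Call $\nu$ \emph{$(j,z)$-flat} if the following two conditions hold.
\begin{description}
\item[(F1)] $|\nu(I)/|I|-zj^2|\le j^{1+\eta}$ for every cell $I$ of the square grid of mesh
$j^{-50}e^j$ that meets $B(0,j^5e^j)$.
\item[(F2)] $\int\exp(-|y|/(j^5e^j))\,\nu(dy)\le j^{20}e^{2j}$.
\end{description}

\begin{lemma}\label{flat}
Let $\nu$ be $(j,z)$-flat, with $j$ large and $s=e^{2j}$.

(1) If $|x|\le j^4e^j$, $0\le f\le j^2p_{2s}(\cdot-x)$ and $|\nabla f|\le j^2s^{-3/2}$, then
$$\Big|\la f,\nu\ra-zj^2\!\int f\Big|\le j^{1+\eta}\!\int f+j^{-20}.$$
In particular, if $z\le3$, then $|\la v_s(\cdot-x),\nu\ra-zj|\le\frac32j^\eta$.

(2) If $F$ is an increasing $[0,1]$-valued function of $X^0$ restricted to $B(0,j^4e^j)$, then
$$\Q_{j,(z-j^{\eta-1})^+}F-j^{-20}\le\Q_{j,\nu}F\le\Q_{j,z+j^{\eta-1}}F+j^{-20}.$$
\end{lemma}
\pf Spread the mass of each cell in (F1) uniformly over that cell. By (F2), this changes
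$\la f,\nu\ra$ by $O(j^{-28})$. By \eqref{clus}, it changes the cluster intensity by
$O(j^{-30})$ in total variation. Mass outside these cells contributes negligibly to
$\la f,\nu\ra$, and to the expected number of clusters that reach $B(0,j^4e^j)$. The same
is true of the multiples of Lebesgue measure in the statement. Now (1) follows from (F1)
and \eqref{m}, and (2) from (F1) and the monotonicity of Poisson processes in their
intensity. \qed

In the next two proofs, $k\le k'\le k^{5/4}$, $2\le z\le2+k^{-1/2}$, and we work under
$\Q=\Q_{k',z}$. With $h$ from Lemma \ref{lin}, put $\zeta_j:=\la h_s,X^s\ra$, where
$s=e^{2j}$. As $j$ decreases from $k'$ to $k$, this is a continuous martingale. It starts at
$z+O_*(1/k')$.

\begin{lemma}\label{mart}
For each $j\in[k,k']$, w.o.p.\ $|\zeta_j-2|\le k^{-1/3}$ and $X^{e^{2j}}$ is
$(j,\zeta_j)$-flat. Also, w.o.p., the quadratic variation of $\zeta$ over every
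$[j_1,j_2]\subset[k,k']$ is
$$4(1/j_1-1/j_2)(1+O(k^{-1/3}))+O(k^{-10}).$$
\end{lemma}
\pf The bound on $\zeta_j$ is Lemma \ref{conc} with $\mathfrak g\le C/j$. Condition (F2) is
Lemma \ref{conc} with $\mathfrak m,\mathfrak g\le Cj^{13}s$.

For (F1), condition on $X^{s'}$, where $s'=\min\{sj^{20},e^{2k'}\}$, and put
$N_*=\la p_{s'},X^{s'}\ra$. The killing between $s'$ and $s$ changes means by a factor
$1+O_*(1/j)$. If $s'=sj^{20}$, then $P_{s'-s}1_I/|I|=(1+O(j^{-4}))p_{s'}$ on
$B(0,j\sqrt{s'})$, and the rest of the plane makes a contribution of negligible mean. If
$s'=e^{2k'}$, then $X^{s'}$ is uniform. In both cases, w.o.p.\ every $X^s(I)/|I|$ has
conditional mean $N_*+O_*(N_*/j+1)$. Here $\mathfrak g=O(\log j)$, and there are
polynomially many cells. So w.o.p.\ all the cells satisfy
$$X^s(I)/|I|=N_*+O(e_*),\qquad e_*:=j^{\eta/4}(N_*/j+\sqrt{N_*}+1).$$
Pairing with $j^2h_s$, as in Lemma \ref{flat}(1), gives $j^2\zeta_j=N_*+O(e_*)$. Hence
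$N_*\le4j^2$ and $e_*=O(j^{1+\eta/4})$, which proves (F1).

The quadratic variation has density $8\pi s\la h_s^2,X^s\ra$ with respect to $j$. On the
event just considered, this is $4j^{-2}(1+O(k^{-1/3}))$, by Lemmas \ref{lin} and
\ref{flat}(1). It is always at most $C\zeta_j$, which is bounded in $L^2$. By the
Cauchy--Schwarz inequality and Fubini's theorem, the exceptional $j$ make a contribution
of negligible mean. \qed

\begin{prop}\label{index}
There is $c_M\in(0,\infty)$ such that, for $p\in\{1,3\}$ and uniformly in
$0\le z\le2+k^{-1/2}$,
$$\Theta^p_k(z)=(c_M+o(1))(z-2)^++O(k^{-1+4\eta}),\qquad k\to\infty .$$
\end{prop}
\pf Put $\delta=k^{-1+\eta}$ and $\Delta=k^{-1/2-\eta}$. Assume that
$k^{1+3\eta}\le k'\le k^{5/4}$ and $2\le z\le2+\Delta$. The grid consists of the points
$k,k+1,\dots$ that lie in $[k,k']$.

\emph{Step 1: above the barrier there are no distant holes.}
Let $j$ be a grid point and $s=e^{2j}$. Suppose that $X^s=\nu$ is $(j,\zeta_j)$-flat, with
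$2+2\delta\le\zeta_j\le3$. Let $je^j\le|x|\le j^4e^j$ and $v^x=v_s(\cdot-x)$. The excursion
measure of charging at least one of the two discs is at least $v_s\vee v^x$. So
$$\Q_{j,\nu}(x\in\V)\le\exp\big(-\la v^x,\nu\ra+\la v_s\wedge v^x,\nu\ra\big)\le2e^{-2j-j^\eta/2}.$$
Here we used Lemma \ref{flat}(1), and (F2) together with
$v_s\wedge v^x\le Cs^{-1}e^{-j^2/32}e^{-|y|^2/8s}$. Sum over $x$ and $j$, and use Lemma
\ref{mart}. The probability that $\min\zeta>2+2\delta$ and $\V$ has a point with
$ke^k\le|x|<k'^3e^{k'}$ is then negligible. The Markov property and Lemma \ref{flat}(2) give
\begin{equation}\label{low}
\Theta^3_{k'}(z)\ge\Q\big[\Theta^1_k(\zeta_k-\delta);\ \min\zeta>2+2\delta\big]-Ck^{-20}.
\end{equation}

\emph{Step 2: below the barrier there are few clumps.}
Let $E_j(x)$ be the event that $X^s$, recentred at $x$, is $(j,z')$-flat for some
$z'\le2-2\delta$. If $|x|<e^j$, it implies the event
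$E:=\{\la v_s,X^s\ra\le2j-j^\eta/2\}$. The translates of $1_{\{0\in\V\}}F^1_{k'}$ by the
lattice points of $B(0,e^j)$ sum to at most one. The unconditioned process is stationary, so
$$ce^{2j}\,\P(0\in\V)\,\Q[F^1_{k'};E_j(0)]\le\P(E)\le e^{2j-j^\eta/2}\,\P(0\in\V).$$
Thus $\Q[F^1_{k'};E_j(0)]$ is negligible. By Lemma \ref{mart}, w.o.p.\ $\zeta$ oscillates by
less than $\delta$ on every unit interval. So if $\zeta$ reaches $2-3\delta$, then w.o.p.\
$E_j(0)$ occurs for some grid point $j$. Since $F^1_{k'}\le F^1_k$, we obtain
\begin{equation}\label{up}
\Theta^1_{k'}(z)\le\Q\big[\Theta^1_k(\zeta_k+\delta);\ \min\zeta>2-3\delta\big]+Ck^{-20}.
\end{equation}

\emph{Step 3: convergence.}
Write $\zeta$ as a time-changed Brownian motion $\B$. W.o.p., the total clock lies between
$T_\pm=(4/k)(1\pm Ck^{-3\eta})$, and $\B$ oscillates by less than $\Delta$ on $[T_-,T_+]$.
So \eqref{up} remains true with $\B_{T_-}+2\Delta$ in place of $\zeta_k+\delta$ and the
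barrier imposed on $[0,T_-]$. Likewise \eqref{low} remains true with $\B_{T_+}-2\Delta$ and
the interval $[0,T_+]$.

We evaluate these expectations by \eqref{killed}. End points $w>k^{-1/2}\log k$ are
negligible. For the other $w$, and $0<u\le2\Delta$,
$$\mathfrak p_{T_\pm}(u,w)=u\rho_{4/k}(w)(1+O_*(k^{-\eta})),$$
$$\rho_{4/k}(w-2\Delta)\le(1+O_*(k^{-\eta}))\rho_{4/k}(w)\le(1+O_*(k^{-\eta}))\rho_{4/k}(w+2\Delta).$$
Put $c(k):=\int\Theta_k^1(2+w)\rho_{4/k}(w)\,dw$ and $\varepsilon=k^{-\eta/2}$. We have shown that
\begin{equation}\label{step}
(1-\varepsilon)c(k)(z-2-4\delta)^+-Ck^{-20}\le\Theta^3_{k'}(z)\le\Theta^1_{k'}(z)
\le(1+\varepsilon)c(k)(z-2+4\delta)+Ck^{-20}.
\end{equation}
Integrate against $\rho_{4/k'}(z-2)$, whose mass on $z>2+\Delta$ is negligible. This gives
\begin{equation}\label{cauchy}
c(k')=(1+O(k^{-\eta/2}))\,c(k)+O(k^{-19}).
\end{equation}
Any $k'\ge k^{1+3\eta}$ can be reached from $k$ by admissible steps, and the errors are
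summable. So \eqref{cauchy} holds for all such $k'$, and $c(k)$ has a finite limit $c_M$.
Taking $k'=k^{1+3\eta}$ in \eqref{step} proves the expansion for $z\ge2$. For $z<2$ use
monotonicity.

\emph{Step 4: positivity.}
Fix a large $k_*$. For $j\ge k_*$ let $\tilde F_j$ be the indicator that $\V$ has no point
with $k_*e^{k_*}\le|x|<je^j$, and define $\tilde c(j)$ from it as above. Step 1 and the lower
bound in Step 3 apply to $\tilde F$, with constants independent of $k_*$. Since
$\tilde F_{k_*}=1$, we have $\tilde c(k_*)\ge1$. Hence $\liminf\tilde c(j)\ge1/2$ if $k_*$ is
large enough. Finally, $F_j^1\ge\tilde F_j/\#(M^{-1}\Z^2\cap B(0,k_*e^{k_*}))$, so $c_M>0$. \qed

We return to $\T$. Let $L\to\infty$ with $Me^L$ an integer, and put
\begin{equation}\label{par}
r:=e^{-L},\qquad a:=L^{1/10},\qquad \tau:=e^{-2a},\qquad k:=L-a .
\end{equation}
A \emph{lattice hole} is a point $x$ of the lattice $(r/M)\Z^2$ in $\T$ with
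$X^0(B(x,r))=0$. Let $\lambda_L$ give mass $e^{2a}(r/M)^2$ to each lattice point. For a
measure $\nu$ on $\T$, let $\nu_x$ be its periodic lift recentred at $x$, with lengths
multiplied by $e^L$ and mass by $e^{2L}$. Put
\begin{equation}\label{Y}
Y(x):=\la v_{e^{2k}},\nu_x\ra-2k+\log k .
\end{equation}
Call $x$ \emph{bad} if there is no $z\ge0$ for which $\nu_x$ is $(k,z)$-flat.

\begin{prop}\label{pois}
Let the quadratic process on $\T$ start from $X^\tau=\nu$. Assume that $\|\nu\|\le L^3$,
$\sup Y\le k^{1/3}$, and
$$k^{5\eta}\int e^{-Y}d\lambda_L+k\int_{\rm bad}e^{-Y}d\lambda_L\to0 .$$
Then
$$\P(\mbox{no lattice hole})-\exp\Big(-c_MM^2\int Y^+e^{-Y}d\lambda_L\Big)\to0 .$$
\end{prop}
\pf Tile $\T$ by equal squares of side between $k^3e^{-a}/4$ and $k^3e^{-a}/2$. Removing
margins of width $ke^{-a}$ gives \emph{inner squares} $G_i$. Removing margins of width
$2ke^{-a}$ gives \emph{cores}. By averaging over translations of the tiling, we may assume
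that the complement of the cores carries a fraction $O(k^{-2})$ of $e^{-Y}\lambda_L$.

By \eqref{clus}, the probability that some cluster reaches distance $ke^{-a}/4$ from its
origin is at most $e^{-L^2/100}$. Up to this error, the events that the $G_i$ contain
lattice holes are independent, and probabilities that concern one square can be computed
on $\R^2$. In particular, $x$ is a lattice hole with probability
$M^2ke^{-Y(x)}\lambda_L(\{x\})$. So the expected number of lattice holes that are bad or
lie outside the cores tends to zero.

The probability that $G_i$ contains a lattice hole is
$$\pi_i=\sum_{x\in G_i}\P(x\mbox{ is a lattice hole})\;
\E\Big[\frac1{\#\{\mbox{lattice holes in }G_i\}}\ \Big|\ x\mbox{ is a lattice hole}\Big].$$
For $x$ in the core, the reciprocal lies between $F^3_k$ and $F_k^1$, centred at $x$.
Suppose also that $\nu_x$ is $(k,z)$-flat. Then $z\le3$ and $k(z-2)=Y(x)+O(k^\eta)$, by
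Lemma \ref{flat}(1). By Lemma \ref{flat}(2) and Proposition \ref{index}, the conditional
expectation is $k^{-1}((c_M+o(1))Y(x)^++O(k^{4\eta}))$. Hence
$$\sum_i\pi_i=M^2(c_M+o(1))\int Y^+e^{-Y}d\lambda_L+o(1).$$
Also $\max_i\pi_i\to0$. Indeed, the points with $Y\le k^{5\eta}$ contribute $o(1)$ in total,
and the others contribute at most $k^Ce^{-k^{5\eta}}$ to each $\pi_i$. The claim follows by
considering $\prod_i(1-\pi_i)$. \qed

\subsection{Freezing for a field driven by L\'evy noise}

In this subsection $k$ is again a free parameter. Let $\Xi$ be the centred, independently
scattered noise on $(0,\infty)\times\R^2$ with
$$\log\E e^{-\Xi(f)}=2\iint\psi_0(f(s,y))\,ds\,dy,\qquad f\ge0 .$$
Write its Gaussian part as $-\sqrt{8\pi}\,\W$, and build $D_\Phi$ from $\W$ with
$\alpha'=0$. Let $\Pi(x)$ be the integral of $p_s(x-y)1_{\{s\le1\}}$ against the jump part.
Then $\Pi\ge-2\int\xi\,n(d\xi)$. For $0\le j\le l$ define
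$$H_{j,l}(x):=\Xi\big(p_s(x-y)1_{\{e^{2j}<s\le e^{2l}\}}\big),\qquad
Z_j(dx):=e^{-H_{0,j}(x)-\Pi(x)}D_\Phi(dx).$$
The same definitions apply on a torus. We record four facts.

\medskip
(a) \emph{Exponential moments.} We have $\psi_0(\lambda)=\sigma^2\lambda^2/2+O(\lambda^3)$
and $\psi_0(\lambda)\le\sigma^2\lambda^2/2$. So for bounded $q\ge0$,
\begin{equation}\label{exp}
\log\E e^{-qH_{j,l}(x)}=2q^2\gamma^2(l-j)+O(e^{-2j}).
\end{equation}
Under the law tilted by $e^{-qH_{j,l}(x)}$, the fields $e^j\nabla H_{j,l}$ and
$e^{2j}\nabla^2H_{j,l}$ have bounded second moments. Let $G$ be a square of side
$\epsilon e^j$ with $\epsilon\le1$. The embedding $W^{2,1}\subset L^\infty$ gives
\begin{equation}\label{osc}
\E\,\mathop{\rm osc}_G e^{-qH_{j,l}}\le C\epsilon\,\E e^{-qH_{j,l}(0)} .
\end{equation}
Similarly, $\mathop{\rm osc}_GH_{j,l}$ has second moment $O(\epsilon^2)$ under the tilted
law. By subadditivity and Lemma \ref{chaos}, for $q$ in a compact subset of $(0,1)$,
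\begin{equation}\label{frac}
\E Z_j(G)^q\le C|G|e^{2q^2\gamma^2j}\quad\mbox{if $G$ is covered by $O(|G|)$ unit squares.}
\end{equation}

(b) \emph{Gaussian approximation.} A centred infinitely divisible variable with fourth
cumulant $\kappa_4$ can be coupled with a centred normal variable of the same variance,
with mean square error at most $C\sqrt{\kappa_4}$. To see this, split it into many i.i.d.\
summands and apply Skorokhod's embedding.

\medskip
(c) \emph{Locality.} Cut off all the kernels in $Z_j$ smoothly between distances $je^j/2$
and $je^j$. The resulting measure has range of dependence $2je^j$. It equals
$e^{\varepsilon_j}Z_j$, where $\varepsilon_j$ is the integral of the removed kernels against
$\Xi$. By Sobolev's inequality, $\E\sup\varepsilon_j^2\le e^{-j^2/5}$ on each unit square,
for large $j$.

\medskip
(d) \emph{Hitting bounds.} Let $V$ be a deterministic function, and consider a Cox process
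with intensity $e^{-\gamma(V+4k)}Z_k$. Say that a set is \emph{hit} if it contains a point.
Since $1-e^{-t}\le t^\beta$, for $G$ as in \eqref{frac} we have
\begin{equation}\label{one}
\P(G\mbox{ is hit})\le C|G|e^{-2k}\sup_Ge^{-V}.
\end{equation}
If $G,G'$ are squares with sides in $[1,e^k]$, at distance at least $e^{k-2\log^2k}$, then
\begin{equation}\label{two}
\P(G\mbox{ and }G'\mbox{ are hit})\le e^{C\log^2k}\sup_Ge^{-V}\sup_{G'}e^{-V}+Ce^{-k^2/6}.
\end{equation}
Indeed, let $j=k-3\log^2k$ and condition on $H_{j,k}$. By (c), the joint probability is at
most a constant times the product of the two probabilities, plus $Ce^{-k^2/6}$. Now apply
\eqref{one} at scale $j$, the Cauchy--Schwarz inequality, \eqref{exp} and \eqref{osc}.

\medskip
Let $\epsilon_k:=e^{-\log^2k}$, let $G_k$ be a square of side $\epsilon_ke^k$, and put
$$u_k(y):=\epsilon_k^{-2}e^y\,\E\big[1-\exp\big(-e^{-\gamma(y+4k)}Z_k(G_k)\big)\big].$$

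\begin{prop}\label{tail}
There is $c_\dagger\in(0,\infty)$ such that, uniformly in $|y|\le2k^{1/3}$,
$$k^{3/2}u_k(y)=(c_\dagger+o(1))\,y^++O(\log^3k).$$
\end{prop}
\pf By \eqref{frac} with $q\gamma=1\pm k^{-1/2}$,
\begin{equation}\label{apr}
u_k(y)\le Ce^{-|y|/\sqrt k}.
\end{equation}
The function $t\mapsto1-\exp(-t^\gamma Z)$ has Lipschitz constant $CZ^\beta$. Hence
$e^{-y}u_k(y)$ is a Lipschitz function of $e^{-y}$, and $u_k$ is Lipschitz, uniformly in $k$.

\emph{Step 1: the walk.} For $0\le i\le j\le l$ put $V_j(x):=y+\beta H_{j,l}(x)+4(l-j)$. Then
$$e^{-\gamma(y+4l)}Z_l=e^{-\gamma(V_i+4i)}Z_i,\qquad
\E e^{-V_i(x)}=e^{-y-2(l-i)}(1+O(e^{-2i})).$$
Let $\tilde\E$ denote the law tilted by $e^{-V_i(x)}$. We use the grid $i,i+1,\dots$,
completed by $l$. Under $\tilde\E$, the increments of $V_j(x)$ along the grid are
independent and infinitely divisible. Up to errors $O(e^{-2i})$, they have mean zero,
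variance four per unit of $j$, and zero fourth cumulant. By (b), $V(x)$ can be coupled with
a Brownian motion of variance four, with maximal error $O(le^{-ci})$ in $L^2$ on the grid.

Let $j$ be the first grid point with $e^j\ge|x-x'|$. Bounding $1\{V_j(x)\ge w\}$ by
$e^{V_j(x)-w}$ gives
\begin{equation}\label{pair}
\E\big[e^{-V_i(x)-V_i(x')};\ V_j(x)\ge w\big]\le Ce^{-w-y-2(l-j)-4(j-i)} .
\end{equation}
Here we used $\psi_0(\lambda)\le\sigma^2\lambda^2/2$, and that $H_{i,j}(x)$ and
$H_{i,j}(x')$ have bounded covariance.

\emph{Step 2: the recursion.} Take $i=k$ and $l=k'$, where $k^{9/8}\le k'\le k^{3/2}$. Let
$|y|\le\sqrt{k'}\log^2k'$ and $\bb=\log^3k$. Let $G$ be a translate of $G_k$ with centre $x$.
Given the noise on $s>e^{2k}$, it is hit with probability
$$\epsilon_k^2\Big(e^{-V_k(x)}u_k(V_k(x))+O\big(\mathop{\rm osc}_Ge^{-V_k}\big)\Big).$$
By \eqref{osc}, the error term contributes negligibly to the estimates below.

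By \eqref{exp}, \eqref{osc} and a union bound, the probability that $V_j<-\bb$ somewhere
within distance $e^{k'}$ of $G_{k'}$, for some grid point $j$, is at most $Ck'e^{-y-\bb}$.
Covering $G_{k'}$ by translates of $G_k$, we get
$$u_{k'}(y)\le(1+C/k)\,\tilde\E\big[u_k(V_k);\ \min_jV_j\ge-\bb\big]+\mbox{negligible}.$$

For the lower bound, fill $G_{k'}$ with translates of $G_k$ separated by corridors of
relative width $k^{-2}$. Keep a square $G$ with centre $x$ if $\min_jV_j(x)\ge\bb$ and
$\mathop{\rm osc}_GV_k\le1$. The number of pairs of squares with a given $j$ in
\eqref{pair} is $O(\epsilon_k^{-4}e^{2(k'-k)+2(j-k)})$. By \eqref{two} and \eqref{pair}, the
expected number of pairs of kept squares that are both hit is at most
$e^{C\log^2k-\bb-y}$. Bonferroni's inequality gives
$$u_{k'}(y)\ge(1-C/k)\,\tilde\E\big[u_k(V_k);\ \min_jV_j\ge\bb\big]-\mbox{negligible}.$$

Replace the walk by Brownian motion with the continuous barriers $\mp2\bb$. The two
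expectations are then bounded, up to negligible errors, by
$\int u_k(w)\,\mathfrak p_{4(k'-k)}(w\pm2\bb,y\pm2\bb)\,dw$. By \eqref{apr} we may restrict
to $|w|\le\sqrt k\log^2k$. Put $c^\pm(k):=\int(w\pm2\log^3k)^+u_k(w)\,dw$. By \eqref{killed},
up to negligible terms,
\begin{equation}\label{rec}
(1-k^{-1/9})c^-(k)\rho_{4k'}(y-2\bb)\le u_{k'}(y)\le(1+k^{-1/9})c^+(k)\rho_{4k'}(y+2\bb).
\end{equation}
Integrate in $y$, using \eqref{apr} for the remaining $y$, and iterate. For all
$k'\ge k^{9/8}$, up to terms negligible in $k$,
\begin{equation}\label{cpm}
(1-Ck^{-1/9})c^-(k)\le c^-(k')\le c^+(k')\le(1+Ck^{-1/9})c^+(k).
\end{equation}
So $c^+$ has a finite limit. By \eqref{rec}, $\int u_{k'}=O(k'^{-1/2})$, so $c^-$ has the
same limit. Now \eqref{rec} gives the stated expansion, with some $c_\dagger\ge0$.

\emph{Step 3: positivity.} By \eqref{cpm}, it suffices to prove that $u_k(y)\ge k^{-C}$ for
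$y\in[\sqrt k,2\sqrt k]$. Apply Step 1 with $l=k$ and $i=C_1\log k$, where $C_1$ is large.
Consider the points $x\in e^i\Z^2$ with $x+[0,1]^2\subset G_k$. Let $U$ count those for which
$V_j(x)\ge0$ at all grid points and $V_i\le5$ on $x+[0,1]^2$.

By \eqref{killed}, the Brownian motion stays above $1$ and ends in $[2,3]$ with probability
at least $c/k$. For large $C_1$, the coupling error and the oscillation on the unit square
are at most $1$, except with tilted probability $O(k^{-2})$. Hence
$\E U\ge c\epsilon_k^2e^{-y}/k$. By \eqref{pair}, $\E U^2\le Ck\epsilon_k^2e^{-y}$. So
$\P(U>0)\ge c\epsilon_k^2e^{-y}k^{-3}$.

Independently of the walk, $Z_i(x+[0,1]^2)\ge k^{-C}$ with probability at least $c$. This
follows from Lemma \ref{chaos} and $\E\sup_{[0,1]^2}|H_{0,i}|=O(\sqrt i)$. Thus, given $U>0$,
the square $G_k$ is hit with probability at least $k^{-C}$. \qed

\begin{prop}\label{freeze}
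Let $J\to\infty$ and $k=J-J^{1/4}$, and build $Z_k$ on the torus of side $e^J$. Let $V$ be
deterministic functions on these tori with $|V|\le k^{1/3}$. Assume that their oscillation
on squares of side $2\epsilon_ke^k$ tends to zero uniformly, and that
$(\log^3k)\,e^{-2k}\int e^{-V}dx\to0$. Then
$$\E\exp\Big(-k^{3\gamma/2}\int e^{-\gamma(V+4k)}dZ_k\Big)
-\exp\Big(-c_\dagger e^{-2k}\int V^+e^{-V}dx\Big)\to0 .$$
\end{prop}
\pf The first term is the probability that the Cox process in (d), with
$V-\frac32\log k$ in place of $V$, is empty. By (c) we may use the version of $Z_k$ with
range $2ke^k=o(e^J)$. Outside an event of probability $e^{-k^2/6}$, this changes the
intensity by a factor $1+O(e^{-k})$. The planar estimates therefore apply to single
squares and to pairs within the range of dependence.

Fill the torus with translates of $G_k$, separated by corridors of relative width
$(1+o(1))k^{-2}$. By \eqref{one}, the corridors are hit with probability $o(1)$. By
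Proposition \ref{tail}, the hitting probabilities of the squares sum to
$$(c_\dagger+o(1))e^{-2k}\int V^+e^{-V}dx+o(1),$$
and the squares on which $\inf V\le\log^3k$ contribute $o(1)$. Discard these squares.

We use the Chen--Stein bound \cite{AGG}. For indicators with a dependency graph, it bounds
the error of Poisson approximation by a constant times the sum, over neighbouring pairs,
of the products of the probabilities and, for distinct indices, of the joint
probabilities. Each square has $e^{O(\log^2k)}$ neighbours. By \eqref{one} and \eqref{two},
the sum is at most $e^{C\log^2k-\log^3k}\to0$. \qed

\subsection{Coupling the superprocess with the noise}

In this subsection $\alpha\in\R$ is arbitrary, and $X$ runs for one unit of time from
$X^1=\mu$. Put
$$N:=e^\alpha\|\mu\|,\qquad S:=\sqrt{N/2},\qquad \bar N(x):=e^\alpha P_1\mu(x).$$
We consider deterministic sequences $\mu$ such that $N\to\infty$ and
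\begin{equation}\label{hyp}
|\hat\mu(i)|\le S^{1+\eta}|i|^2\quad(i\in\Z^2\setminus\{0\}),\qquad
\frac{N-\bar N}{2\gamma S}\to\Psi\quad\mbox{uniformly on }\T .
\end{equation}
Here $\hat\mu(i)$ are the Fourier coefficients. Fix $u>0$, and choose
$L=\ell(S)-\log u+o(1)$ with $Me^L$ an integer. We use \eqref{par}, and put
$$J:=\tfrac12\log L,\qquad a_0:=J^{1/4},\qquad \theta:=L^{-3/5},$$
$$\tau_0:=e^{-2a_0},\qquad \tau_1:=L^{-2/3},\qquad \tau_2:=L^{-1-\eta},\qquad \tau':=k^{20}\tau .$$
Thus $\tau\ll\tau'\ll\tau_2\ll\tau_1\ll\tau_0\ll1$.

\begin{lemma}\label{late}
Delete from $X$ the jumps larger than $L^\eta$ and the jumps at remaining times below
$\tau_2$, together with their descendants. W.h.p.\ this does not change whether a lattice
hole exists.
\end{lemma}
\pf By \eqref{ass}, w.h.p.\ there is no jump larger than $L^\eta$. Put
$\bar n=\int\xi\,n(d\xi)$. From remaining time $\tau_2$ on, $X$ is the sum of two parts. The
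first is a process $X^\circ$ with mechanism $-(\alpha-\bar n)\lambda+2\pi\lambda^2$. The
second consists of independent $\psi$-superprocesses, started from $\xi\delta_y$ at rate
$X^{\circ,s}(dy)\,n(d\xi)\,ds$.

Let $v^\circ$ and $\hat v$ be the hitting functions of $B(x,r)$ for these two mechanisms.
The function $e^{\bar ns}v^\circ_s$ is a supersolution for $\psi$, so
$\hat v_s\le e^{\bar ns}v_s^\circ$. By the strong Markov property,
$$\P\Big(x\mbox{ is a lattice hole of }X^\circ,\ \sup_s\la v_s^\circ,X^{\circ,s}\ra>3L\Big)\le e^{-3L}.$$
There are $M^2e^{2L}$ lattice points. So w.h.p.\ the supremum is at most $3L$ at every
lattice hole of $X^\circ$. Given $X^\circ$, any one such hole is charged by the second part
with probability at most $CL\tau_2\to0$. \qed

From now on $X$ denotes the process after this deletion. Let $\omega(s)=e^{\alpha s}$ for
$s>\tau_0$, and $\omega(s)=1$ otherwise. Let $\W$ be a white noise on $(0,1]\times\T$. Let
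$\mathcal N$ be an independent Poisson measure with intensity $ds\,dy\,n(d\xi)\,dw$, $w>0$,
and let $\tilde{\mathcal N}$ be its compensated version. Define
$$\Xi^\varepsilon(f):=-\sqrt{8\pi}\int\omega^{1/2}f\,d\W
+\frac1L\int\omega f\xi\,1_{\{w\le2L^2(1+\varepsilon)/\omega\}}\,d\tilde{\mathcal N}.$$
Let $H^\pm_t(x)$ be $\Xi^{\pm2\theta}(p_s(x-y)1_{\{s>t\}})$, with the Poisson part restricted
to $s>\tau_2$. Let $H_{\rm top}(x):=\Xi^0(p_s(x-y)1_{\{s>\tau_0\}})$.

\begin{lemma}\label{couple}
One can realize $\W$ and $\mathcal N$ as noises in an enlargement of the filtration of $X$,
preserving the Markov property of $X$, so that the following hold w.h.p., uniformly in
$x\in\T$ and $t\in\{\tau,\tau'\}$.

(1) $X^t(I)/|I|=2L^2(1+O(\theta))$ for all cells $I$ of a grid of mesh of order $e^{-5a}$.

(2) $H^-_t(x)-o(1)\le L^{-1}(P_tX^t(x)-\bar N(x))\le H^+_t(x)+o(1)$.

(3) $L^{-1}(e^{\alpha\tau_0}P_{\tau_0}X^{\tau_0}(x)-\bar N(x))=H_{\rm top}(x)+o(1)$.
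\end{lemma}
\pf Use a grid of mesh of order $L^{-5/8}$ for $s\ge\tau_2/2$, and of order $e^{-5a}$ for
smaller $s$. Call $s$ \emph{regular} if every cell satisfies
$|e^{\alpha s}X^s(I)/(2L^2|I|)-1|\le\theta$.

By \eqref{hyp}, $\|P_{1-s}\mu-\|\mu\|\|_\infty\le CL^{1+\eta}(1-s)^{-2}$. Apply Lemma
\ref{conc} with $\mathfrak m\le CL^2$, $\mathfrak g\le Ca$ and
$\mathfrak j\le CL^{5/4+\eta}$, and sum over the $e^{O(a)}$ cells. Each
$s\in[\tau,1-L^{-1/10}]$ is then regular except with probability $\exp(-L^{1/8})$. This
proves (1). By Fubini's theorem, w.h.p.\ the irregular times in this range have Lebesgue
measure at most $\exp(-L^{1/9})$. Also, w.h.p.\ $\sup_s\|X^s\|\le CL^2$. So irregular times
contribute negligibly to all the brackets and compensators below, and to the sum of the
jump sizes.

Let $\mathsf M$ be the martingale measure of $X$, and let
$e(s)=e^{\alpha s}(1+O(L^{-1-\eta}))$ be its mean growth factor from remaining time $s$ to
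$0$. Then
\begin{equation}\label{green}
e(t)P_tX^t(x)=e(1)P_1\mu(x)+\int_t^1\!\!\int e(s)p_s(x-y)\,\mathsf M(ds,dy).
\end{equation}
Apply the representation theorems of \cite[Section II.7]{IW} to the finitely many cells,
and use independent randomness inside the cells. We obtain $\W$ and $\mathcal N$ with the
following properties. The continuous part of $\mathsf M(ds,I)$ is
$-(4\pi X^s(I)/|I|)^{1/2}\W(ds,I)$. The jumps of $X$ in $I$ have the times and sizes of the
atoms of $\mathcal N$ with $y\in I$, $s>\tau_2$, $\xi\le L^\eta$, and $w$ at most the value of
$X^s(I)/|I|$ just before the jump. Being a white noise and a Poisson measure in one
filtration, $\W$ and $\mathcal N$ are independent. Their unused parts are taken independent
of $X$. Atoms with $\xi>L^\eta$ can be ignored in $H_t^\pm$ and $H_{\rm top}$, because w.h.p.\
none occurs there and their compensator is negligible.

We pass from \eqref{green}, divided by $L$, to the model fields by the replacements below.
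Each error is a martingale integral which is smooth in $x$. By Sobolev's inequality, it is
enough to control it on a net of $L^C$ points if it involves only times $s\ge\tau_2/2$, and
of $e^{Ca}$ points otherwise. On the net we use Freedman's inequality.

First replace the kernels by their cell averages, in \eqref{green} and in the models. For
$s\ge\tau_2/2$ the error has bracket $O(L^{-1/5})$ and jumps $O(L^{-1/9})$. For smaller $s$ it
is continuous, with bracket $O(e^{-a})$. So it is $o(1)$ uniformly.

Next consider $s\ge\tau_1$. The difference between the true integral and any of the three
models has bracket $O(\theta\log L+\tau_0+L^{-1/10})$. The last term accounts for
$s>1-L^{-1/10}$. Its jumps are $O(L^{-1/4})$. Since $\tau_0\log^2L\to0$, the difference is
$o(1)$ uniformly. The same estimate on $s>\tau_0$ proves (3).

For $s<\tau_1$, the difference of the continuous parts has bracket $O(a\theta^2)$, so it is
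$o(1)$ uniformly. Replacing $e(s)$ by $1$ in the jump part also costs $o(1)$. At regular
times, the cell densities lie between $2L^2(1-2\theta)$ and $2L^2(1+2\theta)$. So the
uncompensated sum of jumps lies between the sums in $H^-_t$ and $H_t^+$. The compensators
differ by $O(\theta L\tau_1)=o(1)$. This proves (2). \qed

\begin{prop}\label{fixed}
Assume \eqref{ass} and \eqref{hyp}, and let $\Phi$ be the field of Subsection 2.3 on $\T$
with $\alpha'=\alpha$. There is $C_\psi\in(0,\infty)$, depending only on $\psi$, such that
the largest radius $R$ of a disc not charged by the original process $X^0$ satisfies
$$\Big(\frac{\bar N\,dx-X^0}{2\gamma S},\ e^{\ell(S)}R\Big)\stackrel{d}{\longrightarrow}
\Big(\Phi,\ \Big(\frac{C_\psi}{\mathbf e}\int_\T e^{2\Psi}dD_\Phi\Big)^{\gamma/4}\Big).$$
\end{prop}
\pf \emph{Step 1: the level $Y$.} Put $N_L:=(2L-\log L)/m(L)$ and $g:=(\bar N-N_L)/L$. By
\eqref{m},
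$$N_L=2L^2-(1+2c_0)L\log L+2\kappa L+o(L),\qquad m(k)N_L=2L-\log L+2a+o(1).$$
From \eqref{ell}, \eqref{hyp} and the choice of $L$, uniformly on $\T$,
\begin{equation}\label{g}
g=4(\gamma-1)J-\tfrac{3\gamma}2\log J+4\log u-2\gamma\Psi+\kappa'+o(1),
\end{equation}
where $\kappa'$ depends only on $\gamma$.

Define $Y$ by \eqref{Y} with $\nu=X^\tau$, and put $\tilde Y:=m(k)P_\tau X^\tau-2k+\log k$.
The function $v_{e^{2k}}-m(k)p_{e^{2k}}$ has integral zero and $L^1$ norm $O_*(k^{-2})$. By
Lemma \ref{couple}(1) and the bounds in Lemma \ref{pde}, $Y=\tilde Y+o(1)$ uniformly.

Rescale time by $L$ and lengths by $\sqrt L=e^J$. The part of $\Xi^0$ on $s\le\tau_0$ becomes
the noise $\Xi$ of Subsection 3.2 on the torus of side $e^J$, and $\tau_0$ becomes
$e^{2k_0}$, where $k_0:=J-a_0$. Let $\Phi'$, $A'$, $D'$ denote the objects of Subsection 2.3
built from the rescaled $\W$, with $\alpha'=0$, and put $a_1=a-J$. Then
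$$H_\tau^\pm=-2\Phi'_{a_1}+K^\pm,$$
where $K^\pm$ is independent of $\Phi'$. Bernstein's inequality and a net give
$|K^\pm|\le L^{3\eta}$ w.h.p., and \eqref{sup} applies to $\Phi'_{a_1}$. Since
$Lm(k)=1+O(a/L)$, Lemma \ref{couple}(2) gives
\begin{equation}\label{sand}
4a+g+K^--o(1)\le Y+2\Phi'_{a_1}\le4a+g+K^++o(1).
\end{equation}
In particular, $|Y|\le Ca$ and $Y^+=2(2a_1-\Phi'_{a_1})^++O(L^{4\eta})$. The function
$\tilde Y$ has Lipschitz constant $e^{O(a)}$, so $\lambda_L$ may be replaced by $e^{2a}dx$.

\emph{Step 2: passage to the limiting chaos.} Put $f^\pm=e^{-4J-g-K^\pm}$. In the rescaled
coordinates, \eqref{sand} says that $e^{-Y}e^{2a}dx$ lies between $(1-o(1))f^+A'_{a_1}$ and
$(1+o(1))f^-A'_{a_1}$. Tile the rescaled torus by $O(e^{2J})$ squares $G$ of side at most
one. The proofs of \eqref{exp} and \eqref{osc} give
$\E\sup_Ge^{-\beta K^\pm}\le Ce^{2J}$. By \eqref{g},
$$\E\sum_G\sup_G(f^\pm)^\beta\le CJ^{3/2}.$$
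Apply Lemma \ref{chaos} with $q=\beta$, conditionally on $K^\pm$. It shows that
\begin{equation}\label{small}
\int e^{-Y}d\lambda_L+\Big|\int f^\pm\,d(D'_{a_1}-D_{\Phi'})\Big|=O_\P(J^CL^{-1/40}).
\end{equation}

Let $K$ be defined as $K^\pm$, but using $\Xi^0$ and the jumps at all times $s>0$. Each of
$K^+-K^-$ and $K-K^-$ is centred and independent of $(K^-,\W)$. At a fixed point, its
log-Laplace transform at $1$ and at $2$ is $O(\theta\log L+L^{-\eta})$. So
$$\E|e^{-(K^+-K^-)(x)}-1|+\E|e^{-(K-K^-)(x)}-1|\to0 .$$
By Markov's inequality given $(K^-,\W)$, the integrals of $f^+$, $f^-$ and $e^{-4J-g-K}$
against $D_{\Phi'}$ have ratios that tend to one in probability. Therefore
\begin{equation}\label{mass}
\int Y^+e^{-Y}d\lambda_L=(2+o_\P(1))\,e^{-4J}\int e^{-g-H_{\rm top}}dZ_{k_0}+o_\P(1).
\end{equation}

\emph{Step 3: bad points.} By Lemma \ref{couple}(1), w.h.p.\ (F2) holds at every $x$.
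Condition on the past at remaining time $\tau'$, on the event that Lemma \ref{couple}(1)
holds at that time. Then $|\nabla P_{\tau'-\tau}X^{\tau'}|\le CL^2/\sqrt{\tau'}$. So the
conditional means of the cell densities in (F1) at $x$ agree to within $O(1)$, and they
are $O(L^2)$. Lemma \ref{conc}, with $\mathfrak g=O(\log k)$, shows that (F1) holds at $x$ for
some $z$, except with probability $e^{-k^\eta}$.

Let $\tilde Y'$ be the analogue of $\tilde Y$ at time $\tau'$, with $k+10\log k$ in place of
$k$. The conditional mean of $\tilde Y(x)$ is $\tilde Y'(x)+O(\log k)$. By Lemma \ref{conc},
the conditional mean of $e^{-2\tilde Y(x)}$ is at most $k^Ce^{-2\tilde Y'(x)}$. By the
Cauchy--Schwarz inequality, the integral of $e^{-\tilde Y}\lambda_L$ over the points where
(F1) fails has conditional mean at most
$$k^Ce^{-k^\eta/2}\int e^{-\tilde Y'}d\lambda_L .$$
Steps 1 and 2 apply at time $\tau'$ as well, so the last integral is $O_\P(k^C)$. Together
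with \eqref{small}, this shows that the hypotheses of Proposition \ref{pois} hold in
probability.

After remaining time $\tau$, the process $X$ differs from the quadratic process only by a
constant growth rate. By Dawson's Girsanov theorem \cite[Section IV.1]{P}, the relative
entropy between the two laws is $O(\tau\|X^\tau\|)\to0$. So, given the past at time $\tau$
and the noises in \eqref{mass}, the probability that there is no lattice hole is
\begin{equation}\label{cond}
\exp\Big(-2c_MM^2e^{-4J}\int e^{-g-H_{\rm top}}dZ_{k_0}\Big)+o_\P(1).
\end{equation}
Here the part of $\W$ on $s<\tau$ is independent of $X$.

\emph{Step 4: the top scales.} Divide $[\tau_0,1]\times\T$ into boxes with sides of order
$L^{-1/10}$. The mass that $\Xi^0$ gives to a box $I$ has variance $2\sigma^2\int_I\omega$ and
fourth cumulant $O(L^{-2}|I|)$. Apply fact (b) of Subsection 3.2 to each box. Since
$1/\tau_0=L^{o(1)}$, the It\^o isometry and Sobolev's inequality yield a copy of $\Phi$ such that
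\begin{equation}\label{top}
\|\beta H_{\rm top}+2\Phi_{a_0}\|_\infty\to0\quad\mbox{in probability.}
\end{equation}
This copy is built from the noise on $[\tau_0,1]$ and from independent randomness. Let
$\mathcal H$ be generated by $\Phi$ and the past at time $\tau_0$. Then $Z_{k_0}$ is
independent of $\mathcal H$.

By \eqref{g} and \eqref{top}, the exponent in \eqref{cond} equals
$-k_0^{3\gamma/2}\int e^{-\gamma(V+4k_0)}dZ_{k_0}$. Here $V$ is $\mathcal H$-measurable and, in
the original coordinates,
$$V=4a_0-2\Phi_{a_0}-2\Psi+4\beta\log u+\kappa_M+o(1)$$
uniformly, where $\kappa_M$ depends only on $M$ and $\psi$. By \eqref{sup} and Lemma
\ref{chaos}, the hypotheses of Proposition \ref{freeze} hold in probability. Moreover,
$$e^{2a_0}\int_\T V^+e^{-V}dx-2e^{-\kappa_M}u^{-4/\gamma}\int_\T e^{2\Psi}dD_\Phi\to0$$
in probability. With $C_M:=2c_\dagger e^{-\kappa_M}\in(0,\infty)$, we conclude that
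\begin{equation}\label{latt}
\P(\mbox{no lattice hole}\mid\mathcal H)
-\exp\Big(-C_Mu^{-4/\gamma}\int_\T e^{2\Psi}dD_\Phi\Big)\to0
\end{equation}
in probability. By Lemma \ref{late}, the same holds for the original process.

For smooth $f$, the conditional variance of $\la f,X^0\ra$ given the past at time $\tau_0$ is
$O_\P(L^2\tau_0)$. So Lemma \ref{couple}(3) and \eqref{top} give
\begin{equation}\label{field}
(2\gamma S)^{-1}\la f,\bar N\,dx-X^0\ra-\la f,\Phi\ra\to0\quad\mbox{in probability.}
\end{equation}

\emph{Step 5: removing the lattice.} We have
$$\{R<r\}\subset\{\mbox{no lattice hole}\}\subset\{R\le r(1+1/M)\}.$$
Comparing \eqref{latt} for two lattices gives $C_{M'}\le(1+1/M)^{4/\gamma}C_M$ for all $M$ and
$M'$. So $C_M$ converges to a limit $C_\psi\in(0,\infty)$. The same inclusions, with
\eqref{latt} and \eqref{field}, now give the joint convergence. \qed

\subsection{Proof of Theorem \ref{main}}

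We use the central limit theorem of \cite{RSZ1}, in the form of \cite[Lemma 3.2]{RSZ2}. For
$0<\alpha<4\pi^2$ and smooth $f$ of mean zero, it states that
$$\big(e^{-\alpha t}\|X_t\|,\ e^{-\alpha t/2}\la f,X_t\ra\big)\stackrel d\longrightarrow
\big(W_\infty,\ \sqrt{W_\infty}\,G_f\big).$$
Here $G_f$ is a centred normal variable, independent of $W_\infty$, with variance
$\sigma^2\int_0^\infty e^{\alpha s}\|P_sf\|_2^2\,ds$. The second moment formula gives
$\E|\hat X_t(i)|^2\le Ce^{\alpha t}$, uniformly in $t$ and $i\ne0$.

Take $X_{t-1}$ as the initial measure in Subsection 3.3. On $\{W_\infty>0\}$, the first
condition in \eqref{hyp} holds w.h.p., and $(N-\bar N)/(2\gamma S)$ is tight in $C(\T)$. By
the central limit theorem, this field converges in law, given $W_\infty>0$, to
$$\Psi(x)=\sqrt{2\pi}\int_1^\infty\!\!\int_\T e^{\alpha s/2}\big(p_s(x-y)-1\big)\W(ds,dy).$$
The event $\{W_\infty>0\}$ differs from $\{\|X_{t-1}\|>e^{\alpha t/2}\}$ by an event of
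vanishing probability. So the Markov property and Skorokhod's representation theorem allow
us to apply Proposition \ref{fixed}, with $\Phi$ independent of $\Psi$. We may build $\Phi$
from the same noise $\W$, restricted to $s\le1$.

Put $\bar\Phi=\la1,\Phi\ra$. Jointly with the convergence in Proposition \ref{fixed}, we get
$$\frac{N-\|X_t\|}{2\gamma S}\to\bar\Phi,\qquad
\Gamma^{(t)}\to\Psi+\Phi-\bar\Phi=\Gamma,\qquad
\ell(S_t)-\ell(S)\to-\gamma\bar\Phi/2 .$$
Hence $e^{\ell(S_t)}R_t$ converges, jointly with $\Gamma^{(t)}$, to
$$\Big(\frac{C_\psi}{\mathbf e}\,e^{-2\bar\Phi}\int_\T e^{2\Psi}dD_\Phi\Big)^{\gamma/4}.$$
Finally, $\Gamma_a-\Phi_a\to\Psi-\bar\Phi$ uniformly. By Lemma \ref{chaos},
$e^{-2\bar\Phi}\int_\T e^{2\Psi}dD_\Phi=\mathcal D$. This proves the theorem. \qed

\end{document}
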